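\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title[Branched moment maps and connected sums]
{Branched moment maps and connected sums of generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct connected sums of generalized complex manifolds in every
dimension $2n\geq 6$. If $M$ and $M'$ each contain a point modelled on a
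standard quadratic Poisson structure, then $M\cs M'\cs\CP^n$ and
$M\cs M'\cs(S^{2p}\times S^{2q})$, $p+q=n$, are generalized complex. For a
large family of connected sums of toric varieties and products of spheres
we deduce that a generalized complex structure exists exactly when an
almost complex structure does. In particular, the connected sum of $a$
copies of $\CP^{2k}$ is generalized complex if and only if $a$ is odd.
The proof rests on a base change theorem, which allows the moment polygon
of a K\"ahler manifold to be replaced by a branched cover of it.
\end{abstract}
\maketitle

\section{Introduction}
Generalized complex structures, due to Hitchin \cite{Hi} and Gualtieri
\cite{Gua}, include complex and symplectic structures as extreme cases.
A manifold carrying one is almost complex, and a basic problem is to decide
which closed almost complex manifolds occur. Most of what is known concerns
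dimension four. Cavalcanti and Gualtieri \cite{CG} proved that
$a\CP^2\cs b\overline{\CP^2}$ is generalized complex whenever it is almost
complex, and Torres \cite{To} treated further connected sums. Cavalcanti,
Klaasse and Witte \cite{CKW} explained these examples by a connected sum
operation, which they constructed in dimension four only.

In higher dimensions the homotopy theoretic counterpart of this operation
is known. If $M$ and $M'$ are almost complex of dimension $2n$, then so is
$M\cs M'\cs(S^2\times S^{2n-2})$ by Geiges \cite{Ge}, and so is
$M\cs M'\cs\CP^n$ for even $n$ by Yang \cite{Ya}. Goertsches and Konstantis
\cite{GK} showed that $a\CP^{2k}$ is almost complex exactly for odd $a$.
To our knowledge no complex, symplectic or generalized complex structure
was known on $a\CP^{2k}$ when $a\geq3$ and $k\geq2$. We prove integrable
versions of these statements.

A holomorphic Poisson structure defines a generalized complex structure.
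We call a point of a generalized complex manifold a {\it standard corner}
if near it the structure is a $B$-field transform of the one defined near
$0\in\C^n$ by
\[
-\frac{i}{4}\sum_{j<k}z_jz_k\,
\frac{\partial}{\partial z_j}\wedge\frac{\partial}{\partial z_k}
\]
(cf. Definition \ref{corner}). Every smooth complete toric variety has a
generalized complex structure with such a point.

\begin{mainthm}\label{A}
Let $M$ and $M'$ be closed connected twisted generalized complex manifolds
of dimension $2n\geq6$, each with a standard corner. Let $Y$ be $\CP^n$, or
$S^{2p}\times S^{2q}$ with $p,q\geq1$ and $p+q=n$. Then each of
\[
M\cs M'\cs Y,\qquad M\cs Y\cs(S^1\times S^{2n-1}),\qquad
M\cs\overline{\CP^n}
\]
has a twisted generalized complex structure with a standard corner. It is
untwisted if the given structures are untwisted, and stable in the sense of
\cite{CKW} if they are stable.
\end{mainthm}

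The third operation is just a holomorphic blow-up; the first two are new.
Since a standard corner survives, all three can be iterated. This gives the
following solution of the existence problem for a family of connected sums.

\begin{mainthm}\label{B}
Let $n\geq3$ and let $r,a,b,m,l\geq0$ satisfy $a\geq|r+l-m-1|$. Let
$X_1,\dots,X_r$ be smooth complete toric varieties of complex dimension
$n$, let $P_1,\dots,P_m$ be $2n$-dimensional products of two spheres of
positive even dimension, and put
\[
M=X_1\cs\cdots\cs X_r\cs a\CP^n\cs b\overline{\CP^n}
\cs P_1\cs\cdots\cs P_m\cs l(S^1\times S^{2n-1}).
\]
For the oriented manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has a twisted generalized complex structure;
\item $M$ has an almost complex structure;
\item $n$ is odd, or $r+a+m+l$ is odd.
\end{enumerate}
When they hold, the structure can be chosen untwisted, stable if $n$ is
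even, and invariant under an effective $T^n$-action if $l=0$.
\end{mainthm}

Our starting point is the convexity theorem of Nitta \cite{Ni}. For a
Hamiltonian torus action in the sense of Lin and Tolman \cite{LT} on a
compact connected generalized complex manifold, he showed that the moment
map has convex image and connected fibers, as in the theorem of Atiyah
\cite{At} and Guillemin--Sternberg \cite{GS}. The components of such a
moment map Poisson commute. We exploit the opposite situation. A K\"ahler
manifold with a Hamiltonian $T^2$-action has a holomorphic Poisson
structure, and for the associated generalized complex structure the two
components of the K\"ahler moment map have {\it positive} bracket at all
regular points. We show that the moment polygon may then be replaced by a
branched cover of it (Theorem \ref{polygon}). The necks used in Theorem
\ref{A} come from two explicit maps of this kind, defined on a square and
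on a triangle.

The way we repair the structure along the branch locus goes back to
Thurston \cite{Th}: one adds a large form pulled back from a surface. For
branched covers of stable generalized complex manifolds a closely related
result is due to Sillari \cite{Si}. The linear algebra in Lemma \ref{base}
is the pointwise form of the splitting along Poisson transversals in
\cite{BLM}. Polytopes which wind several times are familiar from the theory
of multi-fans \cite{HM}, and the idea of summing at toric fixed points is
taken from \cite{CKW}. We do not settle the general existence problem: our
method needs a corner, and says nothing about manifolds without one.

Section 2 collects the facts we use about generalized complex structures.
Section 3 contains the base change theorem. In Section 4 we build the necks
and prove Theorems \ref{A} and \ref{B}.

\section{Generalized complex structures}
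Our reference for the general facts in this section is \cite{Gua}.

\subsection{Pure spinors and the bracket}
Let $H$ be a closed real $3$-form on a $2n$-manifold $M$. Sections of
$(TM\oplus T^*M)\otimes\C$ act on forms by
$(X+\xi)\cdot\varphi=\iota_X\varphi+\xi\wedge\varphi$. An $H$-twisted
generalized complex structure is given by a line subbundle
$K\subset\wedge^\bullet T^*M\otimes\C$ with two properties.
\begin{enumerate}
\item[(i)] Each fiber is spanned by a {\it nondegenerate pure spinor}
\begin{equation}\label{pure}
\varphi=e^{B+i\omega}\wedge\Omega,\qquad
\Omega=\theta^1\wedge\cdots\wedge\theta^k .
\end{equation}
Here $B$ and $\omega$ are real $2$-forms, the covectors $\theta^j$ and their
conjugates are linearly independent, and $\omega$ is nondegenerate on the
real subspace $S=\bigcap_j\ker\theta^j$.
\item[(ii)] Each nonvanishing local section satisfies
$d\varphi+H\wedge\varphi=v\cdot\varphi$ for some local section $v$ of
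$(TM\oplus T^*M)\otimes\C$.
\end{enumerate}
The annihilator $L$ of $K$ is the $i$-eigenbundle of an orthogonal complex
structure $\J$ on $TM\oplus T^*M$. The structure is {\it untwisted} if
$H=0$. For any real $2$-form $B$, the line $e^B\wedge K$ is an
$(H-dB)$-twisted structure, the $B$-field transform of $K$. Following
\cite{CKW}, we call the structure {\it stable} if the degree zero part of a
nonvanishing local section is, near each of its zeros, a nonvanishing
multiple of a product $g_1\cdots g_k$, where $(g_1,\dots,g_k)$ is a
submersion to $\C^k$.

Restricting $\J$ to a maximal positive definite $\J$-invariant subbundle
gives an almost complex structure on $M$, well defined up to homotopy. It
orients $M$. We fix its sign so that a complex manifold receives its usual
orientation. Structures on oriented manifolds are required to induce the
given orientation.

For a real function $g$, write $-\J(dg)=X_g+\alpha_g$. Then
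\begin{equation}\label{ham}
X_g+\alpha_g-i\,dg\in L .
\end{equation}
Applying this element to \eqref{pure} and comparing degrees gives
$\iota_{X_g}\Omega=0$ and
$(\iota_{X_g}B+\alpha_g+i(\iota_{X_g}\omega-dg))\wedge\Omega=0$. Hence
\begin{equation}\label{leaf}
X_g\in S,\qquad (\iota_{X_g}\omega)|_S=dg|_S .
\end{equation}
The Poisson bracket of the structure is
$\{g,h\}=dg(X_h)=\omega(X_g,X_h)$.

\subsection{Holomorphic Poisson structures and corners}
A holomorphic Poisson bivector $\sigma$ defines an untwisted generalized
complex structure with
\[
L=\{Y+\sigma(\xi)+\xi\ |\ Y\text{ a vector of type }(0,1),\
\xi\text{ a covector of type }(1,0)\}.
\]
We write $\sigma(\xi,\eta)=\eta(\sigma(\xi))$. In \eqref{ham} the covector
must be $-2i\partial g$, so $X_g=2\operatorname{Re}\sigma(-2i\partial g)$
and
\begin{equation}\label{holbr}
\{g,h\}=-4\operatorname{Im}\sigma(\partial g,\partial h).
\end{equation}
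For even $n$, the degree zero part of a local generator of $K$ is the
Pfaffian of $\sigma$, up to a nonvanishing factor.

For a real skew-symmetric $n\times n$ matrix $\Pi$, let $\J_\Pi$ be the
structure on $\C^n$ defined by
\[
\sigma_\Pi(dz_j,dz_k)=-\frac{i}{4}\,\Pi_{jk}z_jz_k .
\]
It is invariant under $(\C^*)^n$, in particular under dilations, and it is
stable if $\Pi$ is invertible. By \eqref{holbr},
\begin{equation}\label{logbr}
\{|z_j|^2,|z_k|^2\}=\Pi_{jk}|z_j|^2|z_k|^2 .
\end{equation}
For Laurent monomials put
$\langle z^\alpha,z^\beta\rangle=\alpha^t\Pi\beta$. If $m_1,\dots,m_n$ is a
basis of the group of Laurent monomials, then in the coordinates $m_j$ the
bivector $\sigma_\Pi$ has the same form, with matrix
$(\langle m_j,m_k\rangle)$. Therefore $\sigma_\Pi$ extends to every smooth
toric variety with open orbit $(\C^*)^n$.

Let $\Pi_0$ be the skew-symmetric matrix with all entries above the
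diagonal equal to $1$. For even $n$ its Pfaffian is $1$.

\begin{defn}\label{corner}
A point $x$ of an $H$-twisted generalized complex manifold is a
{\it corner of type $\Pi$} if, in some chart centered at $x$, the structure
is the $B$-field transform of $\J_\Pi$ by a real $2$-form $B$ with $H=-dB$.
A corner of type $\Pi_0$ is called {\it standard}.
\end{defn}

We may and shall assume that $B=0$ near each corner we use. To arrange
this, transform by $-\chi B$, where $\chi$ is a cutoff function equal to $1$
near $x$. If $H=0$, write $B=dA$ near $x$ and transform by $-d(\chi A)$
instead, so that the structure stays untwisted.

\begin{ex}\label{toric}
Let $X$ be a smooth complete toric variety. For any $\Pi$, extending
$\sigma_\Pi$ from the toric chart at a fixed point gives an untwisted
$T^n$-invariant structure on $X$ with a corner of type $\Pi$. It is stable
if $\Pi$ is invertible.
\end{ex}

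\section{Branched moment maps}
\subsection{Base change}
Let $U$ be an $H$-twisted generalized complex manifold, and let
$\mu=(\mu_1,\mu_2):U\to\R^2$ be a smooth map with
\[
\beta:=\{\mu_1,\mu_2\}>0 .
\]
Since $d\mu(X_{\mu_1})=(0,-\beta)$ and $d\mu(X_{\mu_2})=(\beta,0)$, the map
$\mu$ is a submersion. So for any oriented surface $\Sigma$ and any smooth
map $f=(f_1,f_2):\Sigma\to\R^2$, the fiber product
\[
U_f=\{(x,s)\in U\times\Sigma\ |\ \mu(x)=f(s)\}
\]
is a manifold of the same dimension as $U$. Let $\pi:U_f\to U$ and
$\tau:U_f\to\Sigma$ be the projections. The map $\pi$ is a local
diffeomorphism at $(x,s)$ exactly when $f$ is one at $s$.

\begin{lem}\label{base}
Let $\gamma$ be a real $2$-form on $\Sigma$ such that
\begin{equation}\label{pos}
(df_1\wedge df_2)_s+\beta(x)\gamma_s>0\qquad\text{for all }(x,s)\in U_f .
\end{equation}
Then the forms $\tilde\varphi=e^{i\tau^*\gamma}\wedge\pi^*\varphi$, with
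$\varphi$ a nonvanishing local section of $K$, define a $\pi^*H$-twisted
generalized complex structure on $U_f$.
\end{lem}

\begin{proof}
We first check (i) at $(x,s)$. Write $\varphi_x$ as in \eqref{pure}. Let
$V\subset S$ be the span of $X_{\mu_1}$ and $X_{\mu_2}$, and let
$N=\ker d\mu_x$. Then $T_xU=V\oplus N$. By \eqref{leaf}, $V$ is a symplectic
plane in $S$ whose $\omega$-orthogonal complement is $N\cap S$. We regard
forms on $N$ as forms on $T_xU$ by projecting along $V$. Since
$V\subset S$, the form $\Omega$ is of this kind. Thus
\[
\psi=e^{i\omega|_N}\wedge\Omega
\]
is a nondegenerate pure spinor on $N$.

We have $\omega(X_{\mu_1},X_{\mu_2})=\beta$ and
$(d\mu_1\wedge d\mu_2)(X_{\mu_1},X_{\mu_2})=\beta^2$. Hence
\[
\omega=\beta^{-1}d\mu_1\wedge d\mu_2+\omega|_N
+d\mu_1\wedge\eta_1+d\mu_2\wedge\eta_2
\]
with real covectors $\eta_j$ vanishing on $V$. They vanish on $N\cap S$ too,
because $\omega(V,N\cap S)=0$. So they vanish on $S$, and
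$\eta_j=\kappa_j+\bar\kappa_j$ with $\kappa_j$ in the span of
$\theta^1,\dots,\theta^k$. Now
$i\eta_j=i(\bar\kappa_j-\kappa_j)+2i\kappa_j$, where the first term is real
and $\kappa_j\wedge\Omega=0$. It follows that
\[
\varphi_x=e^{B'}\wedge e^{i\beta^{-1}d\mu_1\wedge d\mu_2}\wedge\psi
\]
for a real $2$-form $B'$. The projections to $T_s\Sigma$ and to $N$ identify
$T_{(x,s)}U_f$ with $T_s\Sigma\oplus N$, and $\pi^*d\mu_j=\tau^*df_j$.
Therefore
\[
\tilde\varphi_{(x,s)}=e^{\pi^*B'}\wedge
e^{i(\beta^{-1}df_1\wedge df_2+\gamma)}\wedge\psi .
\]
By \eqref{pos} this is a $B$-field transform of the product of a symplectic
plane and $(N,\psi)$. In particular it is a nondegenerate pure spinor.

For (ii), let $d\varphi+H\wedge\varphi=(Y+\xi)\cdot\varphi$. Subtracting from
$Y+\xi$ a combination of the sections \eqref{ham} of $L$ for $g=\mu_1,\mu_2$,
we may assume that $d\mu(Y)=0$. Then $\tilde Y=(Y,0)$ is a complex vector
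field on $U_f$. It is $\pi$-related to $Y$ and satisfies
$\iota_{\tilde Y}\tau^*\gamma=0$. Since $\gamma$ is closed,
\[
d\tilde\varphi+\pi^*H\wedge\tilde\varphi
=e^{i\tau^*\gamma}\wedge\pi^*\big((Y+\xi)\cdot\varphi\big)
=(\tilde Y+\pi^*\xi)\cdot\tilde\varphi .\qedhere
\]
\end{proof}

\begin{prop}\label{change}
Suppose that $f$ is an orientation preserving local diffeomorphism outside
a compact set $C\subset\Sigma$, and that $\mu^{-1}(f(C))$ is compact. Then
$U_f$ has a $\pi^*H$-twisted generalized complex structure which, over the
complement of a compact subset of $\Sigma$, is the pull back of the given
one by the local diffeomorphism $\pi$. It is invariant under every group
acting on $U$ which preserves $\mu$ and the given structure.
\end{prop}

\begin{proof}
The function $\beta$ has a positive lower bound on $\mu^{-1}(f(C))$. Take a
compactly supported $2$-form $\gamma_0\geq0$ which is positive on $C$. For
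large $\lambda$ the form $\gamma=\lambda\gamma_0$ satisfies \eqref{pos} over
$C$. Elsewhere \eqref{pos} holds because $df_1\wedge df_2>0$. Apply Lemma
\ref{base}. Invariance is clear from the formula for $\tilde\varphi$.
\end{proof}

\subsection{Branched moment polygons}
\begin{thm}\label{polygon}
Let $T^2$ act holomorphically on a compact K\"ahler manifold $X$ with moment
map $\mu:X\to\R^2$. Let $f:\Sigma\to\R^2$ be a proper smooth map from an
oriented surface. Assume that $f$ is an orientation preserving local
diffeomorphism outside a compact set $C$, and that $f(C)$ consists of
regular values of $\mu$. Then
$X_f=\{(x,s)\ |\ \mu(x)=f(s)\}$ is a closed manifold with an untwisted
$T^2$-invariant generalized complex structure.
\end{thm}

\begin{proof}
The maps $\mu$ and $f$ are transverse and $f$ is proper, so $X_f$ is a closed
manifold. Let $\xi_1,\xi_2$ be the generating vector fields and let
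$(g_{jk})$ be their Gram matrix. The holomorphic vector fields
$\xi_j^{1,0}$ commute, so $\sigma=i\,\xi_1^{1,0}\wedge\xi_2^{1,0}$ is
Poisson. Since the orbits are isotropic for the K\"ahler form,
$\partial\mu_j(\xi_k^{1,0})=-\frac i2g_{jk}$. Hence \eqref{holbr} gives
\[
\{\mu_1,\mu_2\}=\det(g_{jk}),
\]
which is positive at regular points of $\mu$. Let $R$ be the open set of
regular values, and apply Proposition \ref{change} to $\mu^{-1}(R)$ and
$f^{-1}(R)$. Outside a compact set the result is the pull back of the
structure defined by $\sigma$. It therefore extends to all of $X_f$, since
the projection to $X$ is a local diffeomorphism over $\Sigma\setminus C$.
\end{proof}

\begin{ex}
Let $X$ be connected, let $c\in\mu(X)\subset\C$ be a regular value, and let
$f(s)=c+s^d$. By the convexity theorem $f^{-1}(\mu(X))$ is star-shaped and
the fibers of $\mu$ are connected, so $X_f$ is connected. Its fixed point
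set consists of $d$ copies of that of $X$. The generic nonempty fiber of
$\mu\circ\pi$ has $d$ components, in contrast with \cite{Ni}.
\end{ex}

We shall use Proposition \ref{change} in the following linear case.

\begin{lem}\label{linear}
Let $p,q\geq1$, $p+q=n$, and suppose $\Pi_{jk}>0$ whenever $j\leq p<k$. Put
\[
U=(\C^p\setminus0)\times(\C^q\setminus0),\qquad \mu(z,w)=(|z|^2,|w|^2).
\]
Let $\Sigma$ be diffeomorphic to $\R^2$, and let $f:\Sigma\to(0,\infty)^2$ be
a local diffeomorphism outside a compact set. Then $U_f$ has an untwisted
$T^n$-invariant generalized complex structure equal to $\pi^*\J_\Pi$ outside
a compact set. It is stable if $\Pi$ is invertible.
\end{lem}

\begin{proof}
By \eqref{logbr}, $\{\mu_1,\mu_2\}>0$ on $U$, and $\mu:U\to(0,\infty)^2$ is
proper. The complement of a large closed disc in $\Sigma$ is connected, so
we can orient $\Sigma$ in such a way that $f$ preserves orientation there.
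Proposition \ref{change} now gives the structure.

If $\Pi$ is invertible, the degree zero part of $\tilde\varphi$ is a
nonvanishing multiple of the pull back of the product of all $n$
coordinates. At a point of $U$, the coordinates which vanish there restrict
to a submersion on the fiber of $\mu$, a product of two round spheres. Since
$\pi$ maps the fibers of $\tau$ diffeomorphically to fibers of $\mu$, their
pull backs form a submersion on $U_f$.
\end{proof}

\section{Connected sums}
From now on $n\geq3$.

\subsection{Ends and gluing}
Let $\zeta$ be a $\C^n$-valued smooth chart centered at a point $y$, and let
$\rho$ be a smooth function with a nondegenerate minimum $\rho(y)=0$. The map
$\zeta/\rho$ preserves the rays of the chart. Along the ray $\zeta=t\theta$,
$|\theta|=1$, we have $\rho=c(\theta)t^2+O(t^3)$ with $c>0$. So $t/\rho$ has
negative derivative for small $t$ and tends to $\infty$ as $t\to0$, uniformly
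in $\theta$. Thus $\zeta/\rho$ maps a punctured neighborhood of $y$
diffeomorphically onto a neighborhood of infinity in $\C^n$. It reverses the
orientation of the chart $\zeta$.

\begin{defn}
Let $Y$ be a closed manifold with a twisted generalized complex structure on
the complement of a finite set $E$. A point $y\in E$ is an {\it end of type
$\Pi$} if near $y$ the twisting form vanishes and the structure is the pull
back of $\J_\Pi$ by a map $\zeta/\rho$ as above. An end of type $\Pi_0$ is
called {\it standard}.
\end{defn}

For instance, $\J_\Pi$ on $S^{2n}=\C^n\cup\{\infty\}$ has a corner at $0$ and
an end at $\infty$.

\begin{lem}\label{glue}
Let $Y$ and $E$ be as above, with $Y$ possibly disconnected. Let $x$ be a
corner and $y$ an end of the same type $\Pi$. Then the oriented connected sum
of $Y$ with itself at $x$ and $y$ has a twisted generalized complex structure
off $E\setminus\{y\}$. It agrees with the given one outside arbitrarily small
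neighborhoods of $x$ and $y$, and is everywhere locally isomorphic to it.
\end{lem}

\begin{proof}
Put $\Phi=\zeta/\rho$. For large $R$ it maps a small punctured neighborhood
of $y$ diffeomorphically onto $\{|z|>R/2\}$. Since $\J_\Pi$ is invariant under
dilations, we may rescale the chart $z$ at $x$ so that $\{|z|\leq2R\}$ is a
small neighborhood of $x$. Remove $\{|z|\leq R/2\}$ and
$\{y\}\cup\{|\Phi|\geq2R\}$, and identify the shells $R/2<|z|<2R$ and
$R/2<|\Phi|<2R$ by $z=\Phi$. This identifies the structures, hence also the
orientations, and the twisting form vanishes on both shells.

The set $\{y\}\cup\{|\Phi|\geq R\}$ is a smooth star-shaped ball in the chart
$\zeta$, and its boundary is attached to $\{|z|=R\}$ by radial projection. So
the result is the usual connected sum.
\end{proof}

If $x$ and $y$ lie in different components, Lemma \ref{glue} joins these
components by an ordinary connected sum. If they lie in the same component,
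it adds a summand $S^1\times S^{2n-1}$.

\subsection{Two necks}
We shall repeatedly use the following remark. Suppose that a smooth map
sends a submanifold $A$ to a submanifold $A'$ by a local diffeomorphism and
induces isomorphisms of the normal spaces. Then it is a local diffeomorphism
at the points of $A$.

\begin{prop}\label{sphere}
Let $p,q\geq1$, $p+q=n$, and suppose $\Pi_{jk}>0$ whenever $j\leq p<k$. Then
$S^{2p}\times S^{2q}$ has an untwisted $T^n$-invariant generalized complex
structure off two points. These points are ends of type $\Pi$, and there are
two corners of type $\Pi$. The structure is stable if $\Pi$ is invertible.
\end{prop}

\begin{proof}
Write
\[
Y=\{(u,s_1,v,s_2)\in\C^p\times\R\times\C^q\times\R\ |\
|u|^2+s_1^2=|v|^2+s_2^2=1\},
\]
and let $y_1,y_2$ be the two points where $s_1s_2=-1$. On their complement
define the $T^n$-equivariant map
\[
\Phi=\frac{(u,v)}{1+s_1s_2}\in\C^n .
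\]
Near $y_j$ the pair $(u,v)$ is a chart, and
$1+s_1s_2=1-\sqrt{(1-|u|^2)(1-|v|^2)}$ has a nondegenerate minimum $0$ at
$y_j$. So $\Phi$ has the form $\zeta/\rho$ there.

The set $\{u=0\}$ consists of the two spheres $s_1=\pm1$. On each of them
$\Phi$ is the stereographic projection $v/(1\pm s_2)$ from the deleted point
onto $0\times\C^q$. In the normal directions it multiplies $u$ by a positive
function. Hence $\Phi$ is a local diffeomorphism along $\{u=0\}$, and
likewise along $\{v=0\}$. Its critical set is therefore a compact subset of
$Y^\circ=\{u\neq0,\ v\neq0\}$.

Let $\Sigma=(-1,1)^2$ and
\[
f(s_1,s_2)=\frac{(1-s_1^2,\ 1-s_2^2)}{(1+s_1s_2)^2}.
\]
The map $(\Phi,(s_1,s_2))$ identifies $Y^\circ$ with the manifold $U_f$ of
Lemma \ref{linear}, and $\Phi$ with $\pi$. In particular $f$ is a local
diffeomorphism outside a compact set. The lemma gives a structure on
$Y^\circ$ equal to $\Phi^*\J_\Pi$ outside a compact set. We extend it by
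$\Phi^*\J_\Pi$ to $Y\setminus\{y_1,y_2\}$. Then $y_1,y_2$ are ends, and the
two points with $s_1=s_2=\pm1$, which $\Phi$ sends to $0$, are corners.
\end{proof}

For the second neck denote the coordinates of $\C^n$ by
$(Z,W)=(Z_1,\dots,Z_{n-1},W)$. Let $\Pi'$ be the matrix of $\sigma_\Pi$ in
the coordinates $(1/W,Z_1W,\dots,Z_{n-1}W)$.

\begin{prop}\label{proj}
Suppose $\Pi_{jn}>0$ for all $j<n$. Then $\CP^n$, with its usual orientation,
has an untwisted $T^n$-invariant generalized complex structure off two
points. These points are ends of types $\Pi$ and $\Pi'$. The structure is
stable if $\Pi$ is invertible. If $\Pi=\Pi_0$, both ends are standard and
there are at least two standard corners.
\end{prop}

\begin{proof}
{\it Step 1: the maps.} Write points as $[u:v_1:v_2]$ with $u\in\C^{n-1}$,
normalized so that $t_0=|u|^2$, $t_1=|v_1|^2$, $t_2=|v_2|^2$ have sum $1$. Put
\[
\rho_1=t_0+t_1,\qquad \rho_2=t_0+t_2 .
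\]
These functions vanish only at $y_1=[0:0:1]$ and $y_2=[0:1:0]$ respectively,
where they have nondegenerate minima. Off $y_1$ and $y_2$ define
\[
Z=\frac{\bar u\,v_2}{\rho_1\rho_2^2},\qquad
Z'=\frac{\bar u\,v_1}{\rho_1^2\rho_2},\qquad
W=\frac{\rho_2v_1}{\rho_1v_2},
\]
so that $Z'=ZW$ where $v_2\neq0$. Consider the following maps to $\C^n$:
\begin{align*}
\Phi_1&=(Z,W)&&\text{on }\{v_2\neq0\}\setminus\{y_1\},\\
\Phi_2&=(1/W,Z')&&\text{on }\{v_1\neq0\}\setminus\{y_2\},\\
\Psi_k&=\big((\bar u_j/\bar u_k)_{j\neq k},Z_k,Z'_k\big)
&&\text{on }\{u_k\neq0\},\quad 1\leq k\leq n-1 .
\end{align*}
Their domains cover $\CP^n\setminus\{y_1,y_2\}$. Since
$\bar u_j/\bar u_k=Z_j/Z_k$, the components of each map form a basis of the
Laurent monomials in $(Z,W)$. On the overlap of two domains the two maps
differ by a monomial biholomorphism between open subsets of $\C^n$. Equip
each target with the extension of $\sigma_\Pi$. Then the condition of being a
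local diffeomorphism does not depend on the map chosen. On the open set $G$
where it holds, the pull backs define a single untwisted generalized complex
structure. All the maps are equivariant, up to automorphisms of $T^n$, for
the action $\lambda\cdot[u:v_1:v_2]=[(\bar\lambda_ju_j):\lambda_nv_1:v_2]$.

{\it Step 2: the ends.} We have $\Phi_1=\zeta/\rho_1$ with
\[
\zeta=\big(\bar u\,v_2/\rho_2^2,\ \rho_2v_1/v_2\big).
\]
In the affine coordinates $(u/v_2,v_1/v_2)$, the differential of $\zeta$ at
$y_1$ conjugates the first $n-1$ coordinates and fixes the last. So $\zeta$ is
a chart, $G$ contains a punctured neighborhood of $y_1$, and $y_1$ is an end
of type $\Pi$. Symmetrically, $\Phi_2$ shows that $y_2$ is an end of type
$\Pi'$.

{\it Step 3: the remaining strata.} Let
$Y^\circ=\{u\neq0,\ v_1v_2\neq0\}$. We check that $G$ contains every point
outside $Y^\circ\cup\{y_1,y_2\}$.
\begin{itemize}
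\item On $\{u=0,\ v_1v_2\neq0\}$ we have $\rho_j=t_j$, so
$W=\bar v_2/\bar v_1$ is a coordinate. In the normal directions $Z$ is $\bar u$
times a nonvanishing function.
\item On $\{v_1=0,\ u\neq0,\ v_2\neq0\}$ we have $\rho_1=t_0$ and $\rho_2=1$.
So $Z=\bar x/|x|^2$ with $x=u/v_2$, and this is a coordinate system. In the
normal direction $W$ is $v_1$ times a nonvanishing function. The stratum with
$v_1$ and $v_2$ exchanged is treated in the same way using $\Phi_2$.
\item On $\{v_1=v_2=0,\ u_k\neq0\}$ the functions $\bar u_j/\bar u_k$ are
coordinates. In the normal directions $Z_k$ and $Z'_k$ are $v_2$ and $v_1$ times
nonvanishing functions.
\end{itemize}
Together with Step 2 this shows that the complement of $G\cup\{y_1,y_2\}$ is a
compact subset of $Y^\circ$.

{\it Step 4: base change.} Let $\Sigma$ be the open triangle
$\{t_0,t_1,t_2>0,\ t_0+t_1+t_2=1\}$ and let
\[
f=(|Z|^2,|W|^2)=
\Big(\frac{t_0t_2}{\rho_1^2\rho_2^4},\ \frac{\rho_2^2t_1}{\rho_1^2t_2}\Big).
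\]
Normalizing $v_2>0$ shows that $(\Phi_1,(t_0,t_1,t_2))$ identifies $Y^\circ$ with
the manifold $U_f$ of Lemma \ref{linear} for $p=n-1$, $q=1$, and $\Phi_1$ with
$\pi$. By Step 3, $f$ is a local diffeomorphism outside a compact set. The lemma
gives a structure on $Y^\circ$ which agrees with that of Step 1 outside a
compact set. Together they define the required structure on
$\CP^n\setminus\{y_1,y_2\}$.

By Step 2 its orientation differs from the usual one by the sign
$-(-1)^{n-1}=(-1)^n$. For even $n$ it is the usual one. For odd $n$ we pull the
structure back by complex conjugation, which reverses the orientation of
$\CP^n$.

{\it Step 5: the case $\Pi=\Pi_0$.} Now $\langle Z_j,Z_k\rangle=1$ for $j<k$ and
$\langle Z_j,W\rangle=1$. Put $e=n-1$ and consider the ordered bases
\begin{gather*}
(1/W,\ Z_1W,\dots,Z_eW),\\
(Z_1,\ Z_1W,\ Z_2/Z_1,\dots,Z_e/Z_1),\\
(Z_1/Z_e,\dots,Z_{e-1}/Z_e,\ Z_e,\ Z_eW).
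\end{gather*}
By bilinearity, in each of them every entry pairs to $1$ with every later
entry. For example, if $j<k$ then $\langle Z_jW,Z_kW\rangle=1+1-1$, and if
$1<j<k$ then $\langle Z_j/Z_1,Z_k/Z_1\rangle=1+1-1$. The first basis shows that
$\Pi'=\Pi_0$. The other two consist of the components of $\Psi_1$ and $\Psi_e$.
So the zeros of $\Psi_1$ and $\Psi_e$ are standard corners. They are distinct
because $e\geq2$.
\end{proof}

\subsection{A proof of Theorem A}
By Propositions \ref{sphere} and \ref{proj} with $\Pi=\Pi_0$, the manifold $Y$
has an untwisted structure with two standard ends $y_1,y_2$ and two standard
corners. It is stable when $n$ is even, as $n$ must be if $M$ is stable and has a
corner.

Using Lemma \ref{glue}, glue $y_1$ to a standard corner of $M$. If we then glue
$y_2$ to a standard corner of $M'$, we obtain $M\cs M'\cs Y$, and both standard
corners of $Y$ remain. If instead we glue $y_2$ to one of the standard corners
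of $Y$, we obtain $M\cs Y\cs(S^1\times S^{2n-1})$, and the other one remains.

Finally, blow up the origin of the chart at a standard corner of $M$. This
gives $M\cs\overline{\CP^n}$. The blow-up of $\C^n$ is toric, so $\sigma_{\Pi_0}$
extends to it, and the chart $(z_1,z_2/z_1,\dots,z_n/z_1)$ has matrix $\Pi_0$. So
there is again a standard corner.

In all three cases the twisting form is extended by zero, and stability is a
local condition. This proves Theorem \ref{A}. \qed

\begin{rem}\label{extra}
The proof applies without change if $M$ has ends, and leaves them untouched.
Suppose also that $M$ and $M'$ are $T^n$-invariant, and that the charts at their
corners are equivariant up to an automorphism of $T^n$. Then the same holds for
$M\cs M'\cs Y$ and $M\cs\overline{\CP^n}$. Indeed each gluing joins two different
components, and becomes equivariant after we compose the action on one of them
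with an automorphism of $T^n$.
\end{rem}

\subsection{A proof of Theorem B}
We saw in Section 2 that (1) implies (2).

To see that (2) implies (3), let $n$ be even. For a closed connected oriented
$2n$-manifold $N$ put
\[
\varepsilon(N)=\chi(N)-(-1)^{n/2}\operatorname{sign}(N)-2\in\mathbb{Z}/4 .
\]
This is additive under connected sum. By Hirzebruch's congruence (see
\cite{GK}), $\varepsilon(N)=2$ if $N$ is almost complex. Thus $\varepsilon=2$ for
$X_j$ and $\CP^n$. We have $\varepsilon(\overline{\CP^n})=0$, because
$\CP^n\cs\overline{\CP^n}$ is complex. Directly from the definition,
$\varepsilon=2$ for $P_j$ and for $S^1\times S^{2n-1}$. Hence
$\varepsilon(M)=2(r+a+m+l)$, and (3) follows.

Now assume (3), and put $d=r+l-m-1$, so that $a\geq|d|$. If $n$ is even, then
$a\equiv d \pmod 2$. If $n$ is odd and $a\not\equiv d$, then $a\geq|d|+1$. In that
case $\CP^n\cong\overline{\CP^n}$, so we may replace $(a,b)$ by $(a-1,b+1)$. Hence
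we may assume that
\[
a_1=\frac{a-d}{2},\qquad a_2=\frac{a+d}{2}
\]
are nonnegative integers. We regard $a_1$ copies of $\CP^n$ as toric varieties
and the other $a_2$ copies as necks. We then have $t=r+a_1$ toric varieties and
$k=m+a_2$ necks, and
\[
k=(t-1)+l .
\]

Suppose $t\geq1$. By Example \ref{toric} each toric variety has an untwisted
structure with a standard corner. Join them with $t-1$ necks by the first
operation of Theorem \ref{A}. Add the remaining $l$ necks by the second
operation, and blow up $b$ times. The result is $M$.

Suppose $t=0$, so that $l=k+1$. Start from $\J_{\Pi_0}$ on $S^{2n}$, which has a
standard corner and a standard end. By Remark \ref{extra} we can apply the
second operation $k$ times and blow up $b$ times. Then glue the end to the
remaining standard corner by Lemma \ref{glue}. This adds the last copy of
$S^1\times S^{2n-1}$, and the result is again $M$.

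All the pieces are untwisted, and stable for even $n$. If $l=0$, then $t\geq1$
and only the first and third operations occur, so the structure is
$T^n$-invariant by Remark \ref{extra}. This proves Theorem \ref{B}. \qed

\subsection{Concluding remarks}
The necks also apply to summands which are not toric. Let $X=G/P$ be a flag
manifold of complex dimension $n\geq3$. Its big cell has coordinates $z_j$ on
which a maximal torus acts by pairwise non-proportional roots $\alpha_j$, all
lying in an open half-space. Number them so that $\alpha_n$ spans an extremal
ray of the cone they generate. Choose $\xi_1$ with $\alpha_n(\xi_1)=0$ and
$\alpha_j(\xi_1)>0$ for $j<n$, and choose $\xi_2$ with $\alpha_n(\xi_2)=1$, all
values $\alpha_j(\xi_k)$ being real. The commuting vector fields
$V_k=\sum_j\alpha_j(\xi_k)z_j\partial/\partial z_j$ extend holomorphically to $X$.
The Poisson structure $-\frac i4V_1\wedge V_2$ has a corner with
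$\Pi_{jn}=\alpha_j(\xi_1)>0$. Propositions \ref{sphere} and \ref{proj}, with Lemma
\ref{glue} and Example \ref{toric}, now show that
\[
rX\cs(r-1)(S^{2n-2}\times S^2)\quad(r\geq1)\qquad\text{and}\qquad X\cs2\CP^n
\]
are generalized complex.

Let $n\geq4$ be even and $a\geq3$ odd. Theorem \ref{B} gives a $T^n$-invariant
stable structure on $a\CP^n$, and the action has fixed points. This action
preserves no symplectic form and no complex structure. Otherwise $a\CP^n$ would
be a smooth complete toric variety, by Delzant \cite{De} in the first case and
by Ishida and Karshon \cite{IK} in the second. Its signature $\pm a$ would then
equal $\sum_j(-1)^jb_{2j}=2-a$. So these two classification theorems have no
common extension of the same form to generalized complex manifolds.

Some restriction on $a$ is needed for condition (3) in Theorem \ref{B}: the
manifold $S^4\times S^4$ satisfies (3) but is not almost complex. We do not know
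whether (1) and (2) remain equivalent without the restriction.

\end{document}
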